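\documentclass[11pt, oneside, article]{memoir}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\setlrmarginsandblock{1.2in}{1.2in}{*}
\setulmarginsandblock{1.1in}{1.1in}{*}
\checkandfixthelayout
\setsecnumdepth{section}
\settocdepth{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lens}{\mathbf{Lens}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathtt{ev}}
\newcommand{\assoc}{\mathtt{assoc}}
\newcommand{\lunit}{\mathtt{lunit}}
\newcommand{\runit}{\mathtt{runit}}
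\newcommand{\sym}{\mathtt{sym}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\kten}{\mathbin{\bar\otimes}}
\newcommand{\qqand}{\qquad\text{and}\qquad}

\begin{document}

\title{Lens Internalization by a Universal Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spivak's lens internalization theorem turns lenses in a symmetric monoidal closed category $\C$, with backward pass valued in a monoidal monad, into morphisms of $\C$. It says that $\binom{a^-}{a^+}\mapsto[a^-,z]\otimes a^+$ extends to a lax monoidal functor. We give a short proof. The object $[a^-,z]\otimes a^+$ is terminal among $a^+$-comodules equipped with a $z$-valued pairing against $a^-$. This determines the functor, its productor, and its unitor, and every axiom they must satisfy follows from uniqueness of maps into a terminal object.

The proof works in the full generality of the theorem and produces the same functor. It also shows that the functor is symmetric exactly when the monoid $z$ is commutative, a necessary hypothesis that the original statement omits.
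\end{abstract}

\tableofcontents*

\chapter{Introduction}

Two familiar universal properties meet in an object of the form $[A,z]\otimes X$. The internal hom classifies pairings with $A$, and when $X$ is a comonoid, tensoring with $X$ produces a cofree comodule. \emph{Lens internalization}, the main technical result of Spivak's compositional account of learning and mechanics \cite{Spi26}, is a functor whose values have exactly this form. There it is defined by explicit formulas, which are shown to compose by a large diagram chase.

We show that the two universal properties do this work by themselves.

\begin{theorem*}[Proven as Theorem~\ref{thm.main}]
For a monoidal monad $\T$ on a symmetric monoidal closed category $\C$ and a $\T$-monoid $(z,e,m,\alpha)$, there is a lax monoidal functor
\[
\Theta\colon\Lens_\C^\T\to\C,\qquad \binom{a^-}{a^+}\mapsto[a^-,z]\otimes a^+ .
\]
It is normal if and only if $e$ is invertible, and symmetric if and only if $m$ is commutative.
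\end{theorem*}

This is \cite[Theorem~3.3.3]{Spi26}, with one correction. That statement asserts symmetry without assuming that $m$ is commutative, and Example~\ref{ex.S3} shows that the assertion then fails. The dynamics functors for learning and mechanics take $z$ to be the monoidal unit, so the correction does not affect them.

\section{Motivation for probes}

Suppose that $\C$ is cartesian closed and $\T=\id$. A lens $\binom{z}{U}\to\binom{a^-}{a^+}$ is a pair of maps $U\to a^+$ and $U\times a^-\to z$, which is the same as one map $U\to[a^-,z]\times a^+$. So $\Theta$ is right adjoint to $U\mapsto\binom{z}{U}$, and its functoriality is automatic.

In a general $\C$ this argument breaks down. The output of an interface must be a comonoid, and $U=[a^-,z]\otimes a^+$ need not be one. But composing such a lens with another never requires two copies of $U$. It requires only that we can read a value of $a^+$ from $U$ while keeping $U$, and that is a coaction $U\to U\otimes a^+$. We therefore replace lenses out of $\binom zU$ by comodules with a pairing $U\otimes a^-\to z$, which we call \emph{probes}. The proof then has three steps.
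\begin{itemize}
\item Maps of probes lying over lenses are closed under composition and tensor product (Lemma~\ref{lem.closure}).
\item Over each lens there is exactly one map from a given probe into $[a^-,z]\otimes a^+$ (Lemma~\ref{lem.terminal}).
\item Each axiom of a lax monoidal functor compares two such maps (Theorem~\ref{thm.main}).
\end{itemize}

\section{Relation to earlier proofs and to optics}

The only earlier proof we know is that of \cite{Spi26}. It establishes preservation of composites by a diagram of sixteen rectangles, a pentagon, and one further region, in which coevaluation, evaluation, the strength, and the algebra structure interact. It leaves preservation of identities to the reader and indicates the monoidal axioms in a sentence. In the proof below, one uniqueness argument gives all the axioms. Internal homs never enter a composition calculation, and the longest such calculation has four steps. We take the definitions from \cite{Spi26} and use none of its lemmas.

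The closest antecedent of our method is Riley's description of linear lenses \cite[\S4.8]{Ril18}; see also \cite[\S3.1.5]{Cla20}. It identifies $\C(U,[a^-,z]\otimes a^+)$ with a set of optics, and so also describes this object by the maps into it. To reach the theorem by that route, one would construct the monoidal category of optics using coends, map lenses into it monoidally, and then accommodate the algebra $\alpha$. Probes avoid all three tasks.

The other ingredients are standard. Lenses over comonoids appear in \cite[\S2.2]{Spi19}, where they are attributed to Myers and to folklore, and the cartesian adjunction above is folklore too. Maps compatible with pairings recall the Chu construction \cite{Bar79}. The action of Kleisli maps on maps into an algebra comes from the extension form of algebras \cite{MW10}. Obtaining a lax structure from a universal property is the pattern of Kelly's doctrinal adjunction \cite{Kel74}, though we do not need his theorem.

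\section{Plan of the paper}

Section~\ref{ch.background} recalls Kleisli maps, $\T$-monoids, and lenses. Section~\ref{ch.probes} introduces probes and proves the theorem. Section~\ref{ch.consequences} recovers the original formulas and shows that commutativity is needed for symmetry.

\chapter{Background}\label{ch.background}

\section{Notational conventions}

Fix a symmetric monoidal closed category $(\C,I,\otimes,[-,-])$, with evaluation maps $\ev\colon[A,B]\otimes A\to B$. Juxtaposition denotes composition in $\C$, and an object's name also denotes its identity. We suppress associators and unitors except when they are the subject of a statement. We write
\[
s\colon A\otimes B\otimes C\otimes D\to A\otimes C\otimes B\otimes D
\]
for the exchange of two middle factors. Comonoids $(X,\varepsilon,\delta)$ need not be cocommutative. A \emph{coaction} of $X$ on $U$ is a map $\rho\colon U\to U\otimes X$ with $(\rho\otimes X)\rho=(U\otimes\delta)\rho$ and $(U\otimes\varepsilon)\rho=U$. A lax monoidal functor is \emph{normal} if its unitor is invertible.

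\section{Kleisli maps and \texorpdfstring{$\T$}{T}-monoids}

Fix a monoidal monad $(\T,\eta,\mu)$ on $\C$, with productor $\tau\colon\T A\otimes\T B\to\T(A\otimes B)$. As usual, $\tau$ is understood to commute with the symmetry.%
\footnote{This is implicit in \cite{Spi26}. The interfaces with output $I$ span the opposite of the Kleisli category, and the symmetry is natural there only if $\tau$ commutes with it.}
A \emph{Kleisli map} $u\colon B\kto A$ is a map $B\to\T A$. It is standard \cite{Koc70,PR97} that the operations
\[
u\cdot v\coloneqq\mu\,\T(u)\,v
\qqand
u\kten v\coloneqq\tau\,(u\otimes v)
\]
make Kleisli maps into a symmetric monoidal category $\K$, and that $h\mapsto\eta h$ is a strict symmetric monoidal functor $\C\to\K$.

\begin{definition}
A \emph{$\T$-monoid} is a monoid $(z,e,m)$ in $\C$ with a $\T$-algebra structure $\alpha\colon\T z\to z$ that is a monoid homomorphism. In particular $\alpha\,\T(m)\,\tau=m\,(\alpha\otimes\alpha)$.
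\end{definition}

Fix a $\T$-monoid. For maps $p,q$ in $\C$ with codomain $z$, and a Kleisli map $u$ into the domain of $p$, define maps in $\C$ with codomain $z$ by
\[
p\cdot u\coloneqq\alpha\,\T(p)\,u
\qqand
p*q\coloneqq m\,(p\otimes q).
\]

\begin{lemma}\label{lem.rules}
Whenever the types match,
\[
p\cdot(\eta h)=ph,\qquad
(p\cdot u)\cdot v=p\cdot(u\cdot v),\qquad
(p*q)\cdot(u\kten v)=(p\cdot u)*(q\cdot v).
\]
\end{lemma}

\begin{proof}
These are the three laws of $\alpha$, combined with naturality of $\eta$, $\mu$, and $\tau$:
\begin{gather*}
\alpha\,\T(p)\,\eta h=\alpha\eta\,ph=ph,\\
\alpha\,\T(\alpha)\,\T\T(p)\,\T(u)\,v=\alpha\mu\,\T\T(p)\,\T(u)\,v=\alpha\,\T(p)\,\mu\,\T(u)\,v,\\
\alpha\,\T(m)\,\T(p\otimes q)\,\tau\,(u\otimes v)=\alpha\,\T(m)\,\tau\,\bigl(\T(p)u\otimes\T(q)v\bigr)=(p\cdot u)*(q\cdot v).\qedhere
\end{gather*}
\end{proof}

From now on we regard maps of $\C$ as Kleisli maps via $\eta$, drop the bar from $\kten$, and omit brackets in $p\cdot u\cdot v$. The monad plays no further part in the proof.

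\section{The category of lenses}

The symmetric monoidal category $\Lens_\C^\T$ is defined in \cite[\S3.2]{Spi26} as a coKleisli category. Written out, it is as follows.

\begin{definition}
An \emph{interface} $a=\binom{a^-}{a^+}$ consists of an object $a^-$ and a comonoid $a^+$ in $\C$. A \emph{lens} $f\colon a\to b$ consists of a comonoid homomorphism $f^+\colon a^+\to b^+$ and a Kleisli map $f^-\colon a^+\otimes b^-\kto a^-$. Its composite with $g\colon b\to c$ has $(gf)^+\coloneqq g^+f^+$ and
\begin{equation}\label{eqn.composite}
(gf)^-\coloneqq f^-\cdot(a^+\otimes v)\cdot(\delta\otimes c^-),
\qquad\text{where}\quad v\coloneqq g^-\cdot(f^+\otimes c^-).
\end{equation}
The monoidal product $\boxtimes$ is componentwise on interfaces, with unit $\mathbf I\coloneqq\binom II$. On lenses,
\[
(f_1\boxtimes f_2)^+\coloneqq f_1^+\otimes f_2^+
\qqand
(f_1\boxtimes f_2)^-\coloneqq(f_1^-\otimes f_2^-)\cdot s .
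\]
Each identity, associator, unitor, or symmetry has as forward part the corresponding isomorphism of $\C$ on outputs. Its backward part is $\varepsilon\otimes j$, where $j$ is the inverse of the corresponding isomorphism on inputs.
\end{definition}

\chapter{Probes and lens internalization}\label{ch.probes}

\section{Probes}

\begin{definition}
A \emph{probe} on an interface $a$ is an object $U$ of $\C$ with a coaction $\rho_U\colon U\to U\otimes a^+$ and a map $p_U\colon U\otimes a^-\to z$, its \emph{pairing}. For a lens $f\colon a\to b$, write
\[
f[U]\coloneqq(U\otimes f^-)\cdot(\rho_U\otimes b^-)\colon\ U\otimes b^-\kto U\otimes a^-
\]
for the Kleisli map that reads an output from $U$ and feeds it to $f^-$. If $V$ is a probe on $b$, a map $h\colon U\to V$ in $\C$ \emph{lies over $f$} when it satisfies a forward and a backward condition:
\begin{align}
\rho_V\,h&=(h\otimes f^+)\,\rho_U,\tag{F}\label{eqn.F}\\
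p_V\,(h\otimes b^-)&=p_U\cdot f[U].\tag{B}\label{eqn.B}
\end{align}
\end{definition}

If $U_1$ and $U_2$ are probes on $a_1$ and $a_2$, then $U_1\otimes U_2$ is a probe on $a_1\boxtimes a_2$, with the usual tensor coaction $s(\rho_{U_1}\otimes\rho_{U_2})$ and the pairing $(p_{U_1}*p_{U_2})s$. The object $I$ is a probe on $\mathbf I$, with the trivial coaction and the pairing $e$.

\begin{lemma}\label{lem.closure}
\leavevmode
\begin{enumerate}
\item If $h\colon U\to V$ lies over $f\colon a\to b$ and $k\colon V\to W$ lies over $g\colon b\to c$, then $kh$ lies over $gf$.
\item If $h_i\colon U_i\to V_i$ lies over $f_i\colon a_i\to b_i$ for $i=1,2$, then $h_1\otimes h_2$ lies over $f_1\boxtimes f_2$.
\item The identities, associators, and unitors of $\C$, taken at probes, lie over the corresponding lenses. So do the symmetries, if $m$ is commutative.
\end{enumerate}
\end{lemma}

\begin{proof}
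1. For \eqref{eqn.F}, we have $\rho_Wkh=(k\otimes g^+)\rho_Vh=(kh\otimes g^+f^+)\rho_U$. For \eqref{eqn.B}, with $v$ as in \eqref{eqn.composite},
\begin{align*}
p_W(kh\otimes c^-)
&=p_V\cdot(V\otimes g^-)\cdot(\rho_Vh\otimes c^-)&&\text{[\eqref{eqn.B} for $k$]}\\
&=p_V\cdot(h\otimes b^-)\cdot(U\otimes v)\cdot(\rho_U\otimes c^-)&&\text{[\eqref{eqn.F} for $h$]}\\
&=p_U\cdot(U\otimes f^-)\cdot(\rho_U\otimes b^-)\cdot(U\otimes v)\cdot(\rho_U\otimes c^-)&&\text{[\eqref{eqn.B} for $h$]}\\
&=p_U\cdot(gf)[U].
\end{align*}
The last step slides $\rho_U$ past $v$ and replaces $(\rho_U\otimes a^+)\rho_U$ by $(U\otimes\delta)\rho_U$.

2. For \eqref{eqn.F}, tensor the two given equations and postcompose with $s$. For \eqref{eqn.B}, combine the two given equations with $*$ and precompose with $s$. The left side is then the required one. By Lemma~\ref{lem.rules} and naturality of the symmetry in $\K$, the right side is
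\[
(p_{U_1}*p_{U_2})\cdot\bigl(f_1[U_1]\otimes f_2[U_2]\bigr)\cdot s
=(p_{U_1}*p_{U_2})\cdot s\cdot(f_1\boxtimes f_2)[U_1\otimes U_2],
\]
which is also the required one.

3. Condition \eqref{eqn.F} holds by naturality and coherence in $\C$. Each of these lenses has $f^-=\varepsilon\otimes j$, so $f[U]=U\otimes j$ by the counit law. Thus \eqref{eqn.B} is trivial for identities. In the other cases it says, up to rearranging the arguments, that the pairings $p,q,r$ involved satisfy
\[
(p*q)*r=p*(q*r),\qquad e*p=p=p*e,\qquad (q*p)\,\sym=p*q .
\]
These follow from associativity, unitality, and commutativity of $m$, respectively.
\end{proof}

\section{The terminal probe}

For an interface $b$, put $H\coloneqq[b^-,z]$. Make $\Theta b\coloneqq H\otimes b^+$ a probe on $b$, with coaction $H\otimes\delta$ and pairing $\ev\,(H\otimes\varepsilon\otimes b^-)$.

\begin{lemma}\label{lem.terminal}
For every probe $U$ on $a$ and every lens $f\colon a\to b$, exactly one map $U\to\Theta b$ lies over $f$. It is $(k\otimes f^+)\rho_U$, where $k\colon U\to H$ is the transpose of $p_U\cdot f[U]$.
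\end{lemma}

\begin{proof}
The maps $h\colon U\to H\otimes b^+$ satisfying \eqref{eqn.F} correspond bijectively to arbitrary maps $k\colon U\to H$, via
\[
k=(H\otimes\varepsilon)h
\qqand
h=(k\otimes f^+)\rho_U .
\]
This is the universal property of a cofree comodule. Indeed, applying $H\otimes\varepsilon\otimes b^+$ to \eqref{eqn.F} shows that the first formula implies the second. Conversely, $f^+$ is a comonoid homomorphism and $\rho_U$ is a coaction, so the second formula implies the first, and also
\[
(H\otimes\delta)h=(k\otimes f^+\otimes f^+)(\rho_U\otimes a^+)\rho_U=(h\otimes f^+)\rho_U,
\]
which is \eqref{eqn.F}. In terms of $k$, condition \eqref{eqn.B} reads $\ev\,(k\otimes b^-)=p_U\cdot f[U]$. By the hom-tensor adjunction this has exactly one solution.
\end{proof}

In particular, $\Theta b$ is terminal among probes on $b$ and maps over $\id_b$.

\section{Lens internalization}

\begin{theorem}\label{thm.main}
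Let $\T$ be a monoidal monad on a symmetric monoidal closed category $\C$, and let $(z,e,m,\alpha)$ be a $\T$-monoid. The assignment $\Theta a=[a^-,z]\otimes a^+$ extends to a lax monoidal functor $\Theta\colon\Lens_\C^\T\to\C$. It is normal if and only if $e$ is invertible, and symmetric if and only if $m$ is commutative.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.terminal}, there are unique maps
\[
\Theta f\colon\Theta a\to\Theta b,\qquad
\varphi\colon\Theta a\otimes\Theta b\to\Theta(a\boxtimes b),\qquad
\varphi_0\colon I\to\Theta\mathbf I
\]
lying over $f\colon a\to b$, over $\id_{a\boxtimes b}$, and over $\id_{\mathbf I}$, respectively. Here are the axioms to be proved; in the last row we assume that $m$ is commutative.
\[
\begin{array}{r@{\;=\;}l@{\qquad}l}
\multicolumn{2}{c}{\text{axiom}}&\text{both sides lie over}\\\hline
\Theta(\id_a)&\id_{\Theta a}&\id_a\\
\Theta(gf)&\Theta(g)\,\Theta(f)&gf\\
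\Theta(f_1\boxtimes f_2)\,\varphi&\varphi\,(\Theta f_1\otimes\Theta f_2)&f_1\boxtimes f_2\\
\Theta(\assoc)\,\varphi\,(\varphi\otimes\Theta c)&\varphi\,(\Theta a\otimes\varphi)\,\assoc&\assoc\\
\Theta(\lunit)\,\varphi\,(\varphi_0\otimes\Theta a)&\lunit&\lunit\\
\Theta(\runit)\,\varphi\,(\Theta a\otimes\varphi_0)&\runit&\runit\\
\Theta(\sym)\,\varphi&\varphi\,\sym&\sym
\end{array}
\]
In each row the two sides go from the same probe to the same terminal probe. They lie over the indicated lens by Lemma~\ref{lem.closure}, so they are equal by Lemma~\ref{lem.terminal}.

Finally, the pairing of $\Theta\mathbf I=[I,z]\otimes I$ is an isomorphism, by which we identify $\Theta\mathbf I$ with $z$. Condition \eqref{eqn.B} then gives $\varphi_0=e$, and $\varphi=m$ at $a=b=\mathbf I$. The first equation proves the claim about normality. The second shows that the symmetry axiom at $a=b=\mathbf I$ is the commutativity of $m$.
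\end{proof}

Taking $\T=\id$ and $z=I$ gives the basic form of the result.

\begin{corollary}
For every symmetric monoidal closed category $\C$, the assignment $a\mapsto[a^-,I]\otimes a^+$ extends to a normal lax symmetric monoidal functor $\Lens_\C\to\C$.
\end{corollary}

\chapter{Consequences}\label{ch.consequences}

Nothing in this section is needed for the proof of Theorem~\ref{thm.main}.

\section{Recovering the explicit formulas}

\begin{proposition}
The maps $\Theta f$, $\varphi$, and $\varphi_0$ are those constructed in \cite[\S3.3]{Spi26}.
\end{proposition}

\begin{proof}
We have seen that $\varphi_0=e$. For the other two we read off the formula in Lemma~\ref{lem.terminal}.

Put $H\coloneqq[a^-,z]$ and $U\coloneqq\Theta a$. The counit law gives $p_U\cdot f[U]=\ev\cdot(H\otimes f^-)$. Written in $\C$, with the strength $\sigma\coloneqq\tau(\eta\otimes\id)$, this is
\[
H\otimes a^+\otimes b^-\xrightarrow{H\otimes f^-}H\otimes\T a^-\xrightarrow{\sigma}\T(H\otimes a^-)\xrightarrow{\T(\ev)}\T z\xrightarrow{\alpha}z,
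\]
the map called $\psi_f$ in \cite{Spi26}. So $\Theta f=(k\otimes f^+)(H\otimes\delta)$, with $k$ the transpose of $\psi_f$, as it is there.

For $U\coloneqq\Theta a\otimes\Theta b$ and the identity lens, the counit law gives $\varphi=(\kappa\otimes a^+\otimes b^+)s$. Here $\kappa\colon[a^-,z]\otimes[b^-,z]\to[a^-\otimes b^-,z]$ is the transpose of $m(\ev\otimes\ev)s$, so $\varphi$ is the productor used there.
\end{proof}

The constructions that \cite{Spi26} builds on $\Theta$, including its dynamics functors, are therefore unchanged.

\section{The need for commutativity}

When $m$ is not commutative, one cannot in general restore symmetry by choosing a different productor or a different action on lenses.

\begin{example}\label{ex.S3}
Let $\C$ be the cartesian closed category of $S_3$-sets, let $\T=\id$, and let $z$ be the group $S_3$ with the conjugation action. This is a $\T$-monoid. A lax symmetric monoidal functor with $\mathbf I\mapsto[I,z]\otimes I\cong z$ would give the $S_3$-set $z$ some equivariant commutative monoid structure.

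The unit of that structure and the product of all six elements are both fixed points. Conjugation has only one fixed point, so they coincide, and every element is invertible. Then $z$ is an abelian group of order six, which has only two automorphisms. But $S_3$ acts faithfully on $z$ by automorphisms. Hence no such functor exists.
\end{example}

\section*{Conclusion}

Lens internalization sends each interface to its terminal probe, and its functoriality and monoidal coherence are instances of that one universal property. Closedness enters the argument once, in the last line of Lemma~\ref{lem.terminal}. The same proof therefore applies in any symmetric monoidal category in which the internal homs into $z$ exist.

\end{document}
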